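\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Sharp conditions for unbounded solutions to coupled asymmetric oscillators at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf Abstract.} We consider the resonant system
$$\ddot x_i+a_ix_i^+-b_ix_i^-+\sum_{j=1}^d\phi_{ij}(x_j)=p_i(t),\qquad i=1,\dots,d,$$
with bounded couplings and periodic forcing. For two oscillators, Boscaggin, Dambrosio and Papini obtained unbounded solutions from a zero of a resonance function $L$ at which the Jacobian is a so-called $\mathcal D^+$-matrix. We replace this assumption by a sharp spectral condition, for any $d$ and any resonant frequencies. If the couplings approach their limits at a power rate, the signs of the diagonal entries of the Jacobian alone give unbounded solutions. We then address the global question of whether all large solutions are unbounded. The answer is negative in general, even if the zeros of $L$ are simple and include $\mathcal D^+$ ones. It is positive for couplings below an explicit threshold, which is optimal.

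\medbreak\noindent
{\bf Keywords.} Coupled oscillators, asymmetric nonlinearities, resonance, unbounded solutions.

\noindent
{\bf AMS Subject Classification.} 34C11, 34C15.
\end{quote}

\section{Introduction}

This paper is concerned with the unbounded solutions of
\begin{equation}\label{sys}
\ddot x_i+a_ix_i^+-b_ix_i^-+\sum_{j=1}^d\phi_{ij}(x_j)=p_i(t),\qquad i=1,\dots,d.
\end{equation}
Here $x^\pm=\max\{\pm x,0\}$, the $p_i$ are continuous and $2\pi$-periodic, and the $\phi_{ij}$ are locally Lipschitz with finite limits $\phi_{ij}(\pm\infty)$. The constants $a_i,b_i>0$ satisfy
$$\frac1{\sqrt{a_i}}+\frac1{\sqrt{b_i}}=\frac2{n_i},\qquad n_i\in\mathbb N .$$
The model case is
\begin{equation}\label{two}
\left\{\begin{array}{l}
\ddot x_1+a_1x_1^+-b_1x_1^-+\phi_1(x_2)=p_1(t)\\[3pt]
\ddot x_2+a_2x_2^+-b_2x_2^-+\phi_2(x_1)=p_2(t)
\end{array}\right.\qquad\text{with }n_1=n_2=n,
\end{equation}
for which we set $\kappa_i=(\phi_i(+\infty)-\phi_i(-\infty))/2$.

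The theory starts from the scalar equation $\ddot x+ax^+-bx^-=p(t)$. Alonso and Ortega \cite[Theorem 4.1]{AO98} proved that, if Dancer's resonance function \cite{Dan} has zeros and all are simple, then each large solution is unbounded in the past or in the future. Bounded nonlinear perturbations were treated in \cite{Dam,FF,FM} and degenerate resonance functions, more recently, in \cite{LL,LiangLi}.

For systems, the results we know of are due to Boscaggin, Dambrosio and Papini. In \cite{BDP22} they study linear oscillators whose forcing dominates the coupling. In \cite{BDP24}, the work closest to ours, they attach to \eqref{two} a resonance function $L$ on the two-dimensional torus. Their Theorem 4.1 gives an infinite measure set of unbounded solutions if $L$ has a zero $\omega$ at which $JL(\omega)=(\ell_{ij})$ is a $\mathcal D^+$-matrix, that is,
\begin{equation}\label{Dplus}
\ell_{11}<0,\qquad \ell_{22}<0,\qquad \left|\frac{\ell_{12}}{\ell_{11}}+\frac{\ell_{21}}{\ell_{22}}\right|<2 .
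\end{equation}
The opposites of such matrices, called $\mathcal D^-$-matrices, play the same role in the past. They leave open the cases of different $n_i$ and of more oscillators, as well as the global question of whether all large solutions are unbounded.

Our aim is to find the sharp form of the local result and to answer the global question. The plan is as follows.

In Section \ref{s2} we define $L$ for \eqref{sys} and expand the Poincar\'e map at infinity, along the lines of \cite{AO98,BDP24}. We add a rate of convergence and a $C^1$ estimate.

In Section \ref{s3} we study recursions with step $1/k$. The Poincar\'e map takes this form once the amplitudes are divided by time.

In Section \ref{s4} we prove the main result, Theorem \ref{main}. It describes the set $\E(\omega)$ of initial data for which all amplitudes diverge and the phases tend to a zero $\omega$ of $L$. For \eqref{two}, with $\ell_{11},\ell_{22}<0$, it reads as follows.
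\begin{itemize}
\item If $\det JL(\omega)>0$, then $\E(\omega)$ is open and has infinite measure. This is strictly weaker than \eqref{Dplus}, and it is automatic when $\kappa_1\kappa_2\ge0$.
\item If $\det JL(\omega)<0$, then $\E(\omega)$ is still nonempty. For regular couplings it has dimension three, hence measure zero, so the previous condition is sharp.
\item If the $\phi_i$ approach their limits at a power rate, then $\E(\omega)$ is nonempty whatever the determinant.
\end{itemize}

In Section \ref{s5} we turn to the global problem. The theorem of Alonso and Ortega does not extend verbatim. The zeros of $L$ can all be simple, and include $\mathcal D^\pm$ ones, while \eqref{two} has arbitrarily large periodic solutions (Theorem \ref{counter}). In the class \eqref{sys}, simple zeros are even compatible with the boundedness of all solutions (Proposition \ref{kam}). On the other hand, their conclusion survives every coupling smaller than an explicit constant, which cannot be increased (Theorem \ref{global}). Finally, for two linear oscillators and couplings of any size, we decide when all large solutions grow linearly, apart from a borderline case (Theorem \ref{linear}).

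Two points are not settled here. We do not determine the measure of $\E(\omega)$ when $\det JL(\omega)=0$. Also, when $\E(\omega)$ is a null set, we do not exclude that solutions of other kinds form a large unbounded family.

\medbreak\noindent
{\bf Notation.} We write $P$ for the Poincar\'e map of \eqref{sys} over $[0,2\pi]$, a locally bi-Lipschitz homeomorphism of $\R^{2d}$, and $\dim$ for Hausdorff dimension. Integrals without limits are over $[0,2\pi]$, and $K$ denotes various positive constants. Numbered statements of \cite{BDP22,BDP24} refer to the arXiv versions.

\section{The Poincar\'e map at infinity: preliminary estimates}\label{s2}

Some statements will use one of the following extra assumptions, for all $i,j$:
\begin{itemize}
\item[(H1)] $\phi_{ij}(x)-\phi_{ij}(\pm\infty)=O(|x|^{-\alpha})$ as $x\to\pm\infty$, for some $\alpha>0$;
\item[(H2)] $\phi_{ij}\in C^1(\R)$, $\phi_{ij}'\in L^1(\R)$ and $x\phi_{ij}'(x)\to0$ as $|x|\to\infty$.
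\end{itemize}
Both hold, for instance, for multiples of $\arctan x$ and $\tanh x$.

\subsection{Asymmetric cosines and the resonance function}

Let $C_i$ solve $\ddot C+a_iC^+-b_iC^-=0$ with $C(0)=1/\sqrt{a_i}$, $\dot C(0)=0$, and let $S_i=\dot C_i$. The function $C_i$ is $C^2$, even and $2\pi/n_i$-periodic, and its zeros are simple. It is strictly decreasing on $[0,\pi/n_i]$, so it is a strictly increasing function of $\cos n_it$. In particular,
\begin{equation}\label{first}
\int C_i(t)\cos n_it\,dt>0 .
\end{equation}
Conservation of energy gives $S_i^2-C_i\dot S_i=1$. We define amplitudes $r_i$ and phases $\theta_i$ (modulo $2\pi/n_i$) by
$$x_i=r_iC_i(t+\theta_i),\qquad \dot x_i=r_iS_i(t+\theta_i).$$
Then $r_i^2=\dot x_i^2+a_i(x_i^+)^2+b_i(x_i^-)^2$, the area element is $r_i\,dr_i\,d\theta_i$, and \eqref{sys} becomes
\begin{equation}\label{polar}
\dot r_i=f_i\,S_i(t+\theta_i),\qquad \dot\theta_i=-\frac{f_i}{r_i}\,C_i(t+\theta_i),\qquad f_i=p_i(t)-\sum_j\phi_{ij}(x_j).
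\end{equation}
Note that $r_i$ is Lipschitz in $t$, with a constant independent of the solution.

Put $\phi_{ij}^\infty(x)=\phi_{ij}(\pm\infty)$ for $\pm x>0$, and $f_i^\infty(t,\theta)=p_i(t)-\sum_j\phi_{ij}^\infty(C_j(t+\theta_j))$. The \emph{resonance function} $L=(L_1,\dots,L_d)$ is
$$L_i(\theta)=-\frac1{2\pi}\int f_i^\infty(t,\theta)C_i(t+\theta_i)\,dt=\Phi_i(\theta_i)+\sum_j\Gamma_{ij}(\theta_i-\theta_j),$$
where
$$\Phi_i(s)=-\frac1{2\pi}\int p_i(t)C_i(t+s)\,dt,\qquad \Gamma_{ij}(s)=\frac1{2\pi}\int\phi_{ij}^\infty(C_j(t))C_i(t+s)\,dt .$$
These functions are $C^2$, and the $\Gamma_{ij}$ are even. In particular $\Gamma_{ii}'(0)=0$, so that
$$D_i(\theta):=-\partial_iL_i(\theta)=\frac1{2\pi}\int f_i^\infty(t,\theta)S_i(t+\theta_i)\,dt .$$
For \eqref{two}, the resonance function of \cite{BDP24} is $\pi\sqrt{2n}\,L(\theta/n)$. This normalization affects none of our conditions.

Still for \eqref{two}, let $\tau=\pi/(2\sqrt{a_2})\in(0,\pi/n)$ be the first positive zero of $C_2$. Then $\Gamma_{12}'(s)=\frac{n\kappa_1}{\pi}(C_1(s+\tau)-C_1(s-\tau))$. Since $\cos n(s+\tau)-\cos n(s-\tau)=-2\sin ns\sin n\tau$, and similarly for $\Gamma_{21}$, we get (cf.\ \cite[Lemma 2.1]{BDP24})
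\begin{equation}\label{sign}
\sgn\Gamma_{12}'(s)=-\sgn(\kappa_1\sin ns),\qquad \sgn\Gamma_{21}'(s)=-\sgn(\kappa_2\sin ns).
\end{equation}

\subsection{Asymptotic expansions}

In this subsection $(\theta,r)$ is the initial datum at $t=0$, and $\underline r=\min_ir_i$.

\begin{lemma}\label{C0}
For large $\underline r$, the map $P$ is given by
\begin{equation}\label{exp}
\begin{aligned}
\theta_i(2\pi)&=\theta_i+\frac{2\pi}{r_i}\big(L_i(\theta)+G_i(\theta,r)\big),\\
r_i(2\pi)&=r_i+2\pi\big(D_i(\theta)+F_i(\theta,r)\big),
\end{aligned}
\end{equation}
where $F,G$ are continuous and tend to zero uniformly as $\underline r\to\infty$. Under {\rm(H1)} they are $O(\underline r^{-\min\{\alpha,1\}/2})$.
\end{lemma}

\begin{proof}
On $[0,2\pi]$, \eqref{polar} gives $r_j(t)=r_j+O(1)$ and $\theta_j(t)=\theta_j+O(1/r_j)$. Hence $x_j(t)=r_jC_j(t+\theta_j)+O(1)$. Outside a set of times of measure $O(r_j^{-1/2})$ we have $|C_j(t+\theta_j)|\ge r_j^{-1/2}$. There $x_j(t)$ has the sign of $C_j(t+\theta_j)$ and $|x_j(t)|\ge\sqrt{r_j}/2$. Therefore
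\begin{equation}\label{L1}
\int\big|\phi_{ij}(x_j(t))-\phi_{ij}^\infty(C_j(t+\theta_j))\big|\,dt\le \frac K{\sqrt{r_j}}+2\pi\sup_{|x|\ge\sqrt{r_j}/2}|\phi_{ij}(x)-\phi^\infty_{ij}(x)|
\end{equation}
for large $r_j$, whatever the other amplitudes. It remains to integrate \eqref{polar}.
\end{proof}

\begin{lemma}\label{C1}
Assume {\rm(H2)}. Let $\omega\in\R^d$ satisfy $C_j(\omega_j)\ne0$ for all $j$, and let $c\in(0,\infty)^d$. Then the maps $(\theta,s)\mapsto(F,G)(\theta,\lambda s)$ tend to zero in $C^1$ on a neighborhood of $(\omega,c)$, as $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
In the variables $u=(\theta,s)$, $s=r/\lambda$, system \eqref{polar} reads $\dot u=\lambda^{-1}Y(t,u)$. Each component of $Y$ has the form $f_i\,g(t,u)$, where $g$ is $-C_i(t+\theta_i)/s_i$ or $S_i(t+\theta_i)$. In both cases $g$ is $C^1$ and $2\pi$-periodic in $t$. Let $\bar Y(u)$ be the map with components $\int f_i^\infty g\,dt$. We must show that $\lambda(u(2\pi)-u_0)\to\bar Y(u_0)$ in $C^1$, where $u_0=u(0)$. All the limits below are uniform for $u_0$ near $(\omega,c)$.

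Along a solution, $u(t)=u_0+O(1/\lambda)$ and
$$\partial_{s_j}f_i=-\frac{x_j\phi_{ij}'(x_j)}{s_j},\qquad \partial_{\theta_j}f_i=-\dot x_j\phi_{ij}'(x_j)=-\frac d{dt}\phi_{ij}(x_j(t)).$$
The first function is bounded, and it tends to zero in $L^1(0,2\pi)$ by (H2) and the previous proof. The second is bounded in $L^1(0,2\pi)$, because $\phi_{ij}'\in L^1$ and $x_j$ has at most $2n_j+2$ intervals of monotonicity. So $\int|\partial_uY|\,dt\le K$, and the variational equation gives
$$\frac{\partial u(2\pi)}{\partial u_0}=I+\frac1\lambda\int\partial_uY(t,u(t))\,dt+O(\lambda^{-2}).$$
In this integral, the terms $f_i\,\partial_ug$ converge to $\int f_i^\infty\partial_ug\,dt$ by \eqref{L1}, and the terms $g\,\partial_{s_j}f_i$ vanish in the limit. For the remaining ones we integrate by parts:
$$\int g\,\partial_{\theta_j}f_i\,dt=-\big[g\,\phi_{ij}(x_j)\big]_0^{2\pi}+\int\big(\partial_tg+O(1/\lambda)\big)\phi_{ij}(x_j)\,dt .$$
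Since $C_j(\omega_j)\neq0$, the numbers $x_j(0)$ and $x_j(2\pi)$ diverge with the same sign, so the boundary term tends to zero. The last integral tends to
$$\int\partial_tg(t,u_0)\,\phi_{ij}^\infty(C_j(t+\theta_j))\,dt=-\frac{d}{d\vartheta}\Big|_{\vartheta=\theta_j}\int g(t,u_0)\,\phi_{ij}^\infty(C_j(t+\vartheta))\,dt ,$$
as one sees by translating $t$ in the integral on the right. These limits add up to $\partial_u\bar Y(u_0)$.
\end{proof}

\section{Dynamics of some recursions}\label{s3}

\subsection{Orbits converging to an equilibrium}

Consider, for large $k$ and for $w$ in a fixed ball around $0\in\R^N$, the recursion
\begin{equation}\label{rec}
w_{k+1}=w_k+\frac1k\big(X(w_k)+e_k(w_k)\big).
\end{equation}
We assume that $X$ is $C^1$ with $X(0)=0$, that the $e_k$ are continuous, and that $\varepsilon_k:=\sup|e_k|\to0$. Let $A=JX(0)$. Write $\R^N=E^s\oplus E^c\oplus E^u$ according to whether the eigenvalues of $A$ have negative, zero or positive real part. Let $\Sigma_m$ be the set of points $w_m$ whose orbit is defined for all $k\ge m$ and tends to $0$.

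The next lemma adapts the classical Lyapunov--Perron and cone arguments. (A Lyapunov--Perron construction is used for a degenerate scalar oscillator in \cite{LiangLi}.) Its first part requires no Lipschitz bound on $e_k$.

\begin{lemma}\label{abs}
{\rm(a)} Suppose that $E^c=\{0\}$, or that $\varepsilon_k=O(k^{-\gamma})$ for some $\gamma>0$. Then, for all large $m$, the projection of $\Sigma_m$ on $E^s$ contains a ball centered at $0$. If $E^c=\{0\}$, its radius is independent of $m$.

{\rm(b)} Suppose that $e_k\to0$ in $C^1$. Then there is a neighborhood $B$ of $0$ such that, for all large $m$, the points $w_m$ whose orbit stays in $B$ form a Lipschitz graph over a subset of $E^s\oplus E^c$.
\end{lemma}

\begin{proof}
Set $R_k(w)=X(w)-Aw+e_k(w)$.

\smallskip\noindent
\emph{Part 1.} Proof of (a) when $E^c=\{0\}$. Choose $\mu>0$ and scalar products such that $\langle Av,v\rangle\le-2\mu|v|^2$ on $E^s$ and $\langle Av,v\rangle\ge2\mu|v|^2$ on $E^u$. Put $|w|=\max\{|w^s|,|w^u|\}$. For large $k$,
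$$|(I+A/k)v|\le(1-\mu/k)|v|\ \text{ on }E^s,\qquad |(I+A/k)v|\ge(1+\mu/k)|v|\ \text{ on }E^u .$$
Fix $\delta>0$ so small that, for $|w|\le\delta$ and $k$ large,
$$|R_k(w)|\le\tfrac\mu2|w|+K\varepsilon_k\le\mu\delta .$$
Take $m$ large and $\sigma\in E^s$ with $|\sigma|\le\delta$. On the set of sequences $w=(w_k)_{k\ge m}$ with $|w_k|\le\delta$, define $T$ by $(Tw)_m^s=\sigma$ and
\begin{align*}
(Tw)^s_{k+1}&=(I+A/k)w_k^s+\tfrac1kR_k^s(w_k),\\
(Tw)^u_k&=(I+A/k)^{-1}\big(w^u_{k+1}-\tfrac1kR_k^u(w_k)\big).
\end{align*}
By the inequalities above, $T$ maps this set into itself. In the product topology, the set is compact and convex and $T$ is continuous. The Schauder--Tychonoff theorem gives a fixed point, which is an orbit of \eqref{rec} with $w_m^s=\sigma$.

Let $\ell=\limsup|w_k|$ and $\lambda>\ell/2$. For large $k$ we have $|R_k(w_k)|\le\mu\lambda$, whence
$$|w^s_{k+1}|-\lambda\le(1-\mu/k)(|w^s_k|-\lambda),\qquad |w^u_{k+1}|-\lambda\ge(1+\mu/k)(|w^u_k|-\lambda).$$
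Since $\sum1/k=\infty$ and the orbit is bounded, it follows that $\ell\le\lambda$. Thus $\ell\le\ell/2$, that is, $w_k\to0$.

\smallskip\noindent
\emph{Part 2.} Proof of (a) when $\varepsilon_k=O(k^{-\gamma})$. Choose $\beta\in(0,\gamma)$ so small that $A+\beta I$ is hyperbolic with stable space $E^s$. For $v_k=k^\beta w_k$, \eqref{rec} becomes
$$v_{k+1}=v_k+\frac1k\big((A+\beta I)v_k+\tilde e_k(v_k)\big).$$
Here $\tilde e_k\to0$ uniformly on bounded sets, because $k^\beta\varepsilon_k\to0$ and $k^\beta X(k^{-\beta}v)\to Av$. So Part 1 applies.

\smallskip\noindent
\emph{Part 3.} Proof of (b). We may assume $E^u\ne\{0\}$. Choose $\mu>0$ and scalar products such that $\langle Av,v\rangle\ge4\mu|v|^2$ on $E^u$ and $\langle Av,v\rangle\le\mu|v|^2$ on $E^{cs}=E^s\oplus E^c$, and use again the maximum norm. On a small ball $B$ and for large $k$, the map $R_k$ has Lipschitz constant at most $\mu$. Let $\Delta_k$ be the difference of two orbits staying in $B$. If $|\Delta_k^u|\ge|\Delta_k^{cs}|$ and $k$ is large, then
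$$|\Delta^u_{k+1}|\ge(1+3\mu/k)|\Delta_k^u|\ge|\Delta^{cs}_{k+1}| .$$
Hence $|\Delta_m^u|>|\Delta_m^{cs}|$ would make $\Delta_k$ unbounded. Therefore $|\Delta_m^u|\le|\Delta_m^{cs}|$.
\end{proof}

\subsection{Orbits escaping in one time direction}

The following is a quantitative form of the Lyapunov function method of \cite{AO96}.

\begin{lemma}\label{escape}
Let $(\rho_k)_{k\in\mathbb Z}$ and $(V_k)_{k\in\mathbb Z}$ satisfy $|\rho_{k+1}-\rho_k|\le K$ and $|V_k|\le K\rho_k$. Suppose that $V_{k+1}-V_k\ge\eta>0$ whenever $\rho_k\ge R_0$. If $\rho_0\ge(R_0+K)(1+K^2/\eta)$, then $\rho_k\ge\eta|k|/K$ for all $k\ge0$ or for all $k\le0$.
\end{lemma}

\begin{proof}
If $|V_k|\ge\eta|k|$, then $\rho_k\ge\max\{\rho_0-K|k|,\eta|k|/K\}\ge R_0+K$, and so $\rho_{k-1}\ge R_0$ as well. By induction, $V_0\ge0$ implies $V_k\ge\eta k$ for all $k\ge0$, while $V_0\le0$ implies $V_k\le\eta k$ for all $k\le0$.
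\end{proof}

\section{The main result and its consequences}\label{s4}

For $\omega\in\R^d$, let $\E(\omega)\subset\R^{2d}$ be the set of initial data whose solution satisfies
$$r_i(t)\to+\infty,\qquad\theta_i(t)\to\omega_i\pmod{2\pi/n_i}\qquad\text{as }t\to+\infty,\quad i=1,\dots,d .$$
This set is invariant under $P$ and $P^{-1}$. We first identify the possible limits $\omega$.

\begin{proposition}\label{nec}
If $\E(\omega)\neq\emptyset$, then $L(\omega)=0$ and $\partial_iL_i(\omega)\le0$ for all $i$. Moreover, $r_i(t)/t\to-\partial_iL_i(\omega)$ for each solution starting in $\E(\omega)$.
\end{proposition}

\begin{proof}
By \eqref{exp}, the increments of $r_i$ over a period tend to $2\pi D_i(\omega)$. Hence $r_i(t)/t\to D_i(\omega)\ge0$ and $\sum_k1/r_i(2\pi k)=\infty$. By \eqref{exp} again, $\theta_i$ can then converge only if $L_i(\omega)=0$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $L(\omega)=0$ and $c_i:=-\partial_iL_i(\omega)>0$ for $i=1,\dots,d$. Let
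$$M=\operatorname{diag}(c_1,\dots,c_d)^{-1}JL(\omega),$$
and let $\nu_-$ and $\nu_+$ be the numbers of eigenvalues of $M$ with negative and positive real part, counted with multiplicity.
\begin{itemize}
\item[\rm(i)] If $\nu_-=d$, then $\E(\omega)$ is open and has infinite measure.
\item[\rm(ii)] If $\nu_-+\nu_+=d$, or if {\rm(H1)} holds, then $\dim\E(\omega)\ge d+\nu_-\ge d+1$. In particular, \eqref{sys} has unbounded solutions.
\item[\rm(iii)] If {\rm(H2)} holds, then $\dim\E(\omega)\le2d-\nu_+$. In particular, $\E(\omega)$ has measure zero if $\nu_+>0$.
\end{itemize}
Every solution starting in $\E(\omega)$ satisfies $x_i(t)=c_i\,t\,C_i(t+\omega_i)+o(t)$ as $t\to+\infty$.
\end{theorem}

\begin{proof}
The last assertion follows from Proposition \ref{nec}. At time $2\pi k$, put $s=r/(2\pi k)$ and $w_k=(\theta-\omega,s-c)$. Then \eqref{exp} takes the form \eqref{rec}, with
$$X=\Big(\frac{L_i(\theta)}{s_i},\ D_i(\theta)-s_i\Big)_i,\qquad e_k=\Big(\frac{G_i}{s_i},\ \frac{kF_i+s_i-D_i(\theta)}{k+1}\Big)_i ,$$
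where $F$ and $G$ are evaluated at $(\theta,2\pi ks)$. By Lemma \ref{C0}, $\varepsilon_k\to0$, and at a power rate under (H1). Moreover,
$$A=JX(0)=\begin{pmatrix}M&0\\ JD(\omega)&-I\end{pmatrix}.$$
Thus $\dim E^s=d+\nu_-$ and $\dim E^u=\nu_+$. Since $M$ has trace $-d$, we have $\nu_-\ge1$. By Proposition \ref{nec}, a solution starts in $\E(\omega)$ if and only if $w_k\to0$, for a suitable lift of the phases. By $P$-invariance, $\E(\omega)$ contains every point with coordinates $(\theta,2\pi ms)$ such that $(\theta-\omega,s-c)\in\Sigma_m$.

(i) Here $E^s=\R^{2d}$. By Lemma \ref{abs}(a), there is $\delta>0$ such that, for all large $m$, $\E(\omega)$ contains the open set
$$U_m=\{(\theta,2\pi ms):|(\theta-\omega,s-c)|<\delta\}.$$
Its measure is a positive constant times $m^{2d}$. Also, $\E(\omega)$ is the union of the open sets $P^{-m}(U_m)$ over large $m$.

(ii) By Lemma \ref{abs}(a), a subset of $\E(\omega)$ is mapped onto a ball of $E^s$ by a locally Lipschitz map.

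(iii) Choose $t_0$ with $C_j(t_0+\omega_j)\ne0$ for all $j$, and move the origin of time to $t_0$. This replaces each $\omega_j$ by $\omega_j+t_0$, leaves $M$ unchanged, and transforms $\E(\omega)$ by a locally bi-Lipschitz map. So we may assume $C_j(\omega_j)\neq0$. Then $e_k\to0$ in $C^1$ near $0$, by Lemma \ref{C1}. By Lemma \ref{abs}(b), $\E(\omega)$ is covered by countably many sets $P^{-m}(Z_m)$, where $Z_m$ is, in the coordinates $w_m$, a Lipschitz graph over a subset of $\R^{2d-\nu_+}$.
\end{proof}

\begin{remark}\label{past}
Reversing time replaces $L(\theta)$ by $L(-\theta)$. Hence the zeros with $\partial_iL_i(\omega)>0$ for all $i$ give the same conclusions as $t\to-\infty$, with $-JL(\omega)$ in place of $JL(\omega)$.
\end{remark}

For two oscillators, the spectral condition reduces to the sign of a determinant.

\begin{corollary}\label{cor2}
Consider \eqref{two}, and let $\omega$ be a zero of $L$ with $\partial_1L_1(\omega)<0$ and $\partial_2L_2(\omega)<0$.
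\begin{itemize}
\item[\rm(i)] If $\det JL(\omega)>0$, then $\E(\omega)$ is open and has infinite measure. This is always the case when $\kappa_1\kappa_2\ge0$.
\item[\rm(ii)] If $\det JL(\omega)<0$, then $\dim\E(\omega)\ge3$, with equality under {\rm(H2)}.
\item[\rm(iii)] If $\det JL(\omega)=0$ and {\rm(H1)} holds, then $\dim\E(\omega)\ge3$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $JL(\omega)=(\ell_{ij})$ and $q=\ell_{12}\ell_{21}/(\ell_{11}\ell_{22})$. The eigenvalues of $M$ are $-1\pm\sqrt q$, and $\det JL(\omega)=c_1c_2(1-q)$. So Theorem \ref{main} gives the three cases. With $\psi=\omega_1-\omega_2$ we have $\ell_{12}\ell_{21}=-\Gamma_{12}'(\psi)\Gamma_{21}'(\psi)$. By \eqref{sign}, $\kappa_1\kappa_2\ge0$ therefore implies $q\le0$.
\end{proof}

\begin{remark}
Put $u=\ell_{12}/\ell_{11}$ and $v=\ell_{21}/\ell_{22}$. Condition \eqref{Dplus} is the strip $|u+v|<2$, while (i) covers the larger region $uv<1$. Moreover, for any $a_i,b_i$, every real $2\times2$ matrix occurs as $JL(\omega)$ at a zero. Indeed, fix $\omega$ with $\sin n(\omega_1-\omega_2)\ne0$. By \eqref{sign}, the off-diagonal entries can be prescribed through the $\kappa_i$. By \eqref{first}, $\Phi_i(\omega_i)$ and $\Phi_i'(\omega_i)$ can then be prescribed by taking for $p_i$ a combination of $\cos nt$ and $\sin nt$.
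\end{remark}

Next we treat the cyclic coupling proposed in \cite{BDP24}. The inequality which appears is the secant condition for cyclic feedback loops \cite{TO}.

\begin{corollary}
Let $d\ge3$ and $\phi_{ij}=0$ unless $j\equiv i+1\pmod d$. Let $\omega$ and $c_i$ be as in Theorem \ref{main}, and set $q=\prod_i\partial_{i+1}L_i(\omega)/c_i$. If
$$-\cos(\pi/d)^{-d}<q<1,$$
then $\E(\omega)$ is open and has infinite measure. If $q$ is outside the closure of this interval, then $\E(\omega)$ has measure zero under {\rm(H2)}.
\end{corollary}

\begin{proof}
The eigenvalues of $M$ solve $(\lambda+1)^d=q$. Their largest real part is $-1+q^{1/d}$ if $q\ge0$, and $-1+|q|^{1/d}\cos(\pi/d)$ if $q<0$.
\end{proof}

Our last application concerns linear oscillators. Set $\hat p_i=\int p_i(t)e^{-\ii nt}dt$. The next statement was obtained in \cite[Corollary 4.7]{BDP24} for $|\kappa_2|<\frac3{16}|\hat p_2|$.

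\begin{corollary}\label{corlin}
In \eqref{two}, let $a_i=b_i=n^2$, $\hat p_1=0$, $\hat p_2\ne0$ and $\kappa_1\ne0$. Then $L$ has zeros, all simple. If
\begin{equation}\label{quarter}
\kappa_2\sgn\kappa_1<\tfrac14|\hat p_2|,
\end{equation}
then $r_1,r_2\to+\infty$ as $t\to+\infty$ for an open set of initial data of infinite measure. The same holds for $t\to-\infty$.
\end{corollary}

\begin{proof}
With $\psi=n(\theta_1-\theta_2)$ and $\chi=n\theta_2-\arg\hat p_2$, we have
$$2\pi nL=(4\kappa_1\cos\psi,\ 4\kappa_2\cos\psi-|\hat p_2|\cos\chi).$$
At the zeros, $\sigma=\sin\psi$ and $\sigma'=\sin\chi$ take the values $\pm1$ independently, and
$$2\pi JL=\begin{pmatrix}-4\kappa_1\sigma&4\kappa_1\sigma\\-4\kappa_2\sigma&4\kappa_2\sigma+\sigma'|\hat p_2|\end{pmatrix}.$$
This matrix has determinant $-4\kappa_1\sigma\sigma'|\hat p_2|\neq0$. Apply Corollary \ref{cor2} with $(\sigma,\sigma')=(\sgn\kappa_1,-1)$, and Remark \ref{past} with the opposite signs.
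\end{proof}

By Theorem \ref{linear} below, if the strict inequality in \eqref{quarter} is reversed, then every solution is $o(|t|)$.

\section{The global problem}\label{s5}

We say that an amplitude $r$ \emph{grows linearly} in the future (in the past) if $\liminf r(t)/|t|>0$ as $t\to+\infty$ (as $t\to-\infty$).

\subsection{Two counterexamples}

The global question is raised in \cite{BDP24} in particular for the case in which all the zeros of $L$ are of type $\mathcal D^\pm$. If $L$ has a zero, this case cannot occur. Indeed, $\mathcal D^\pm$-matrices have positive determinant, while the indices of the zeros of a vector field on the torus add up to zero. The natural hypothesis is rather that all the zeros are simple, that is, nondegenerate. We show that it does not suffice.

\begin{theorem}\label{counter}
There is a system \eqref{two} with the following properties. All the zeros of $L$ are simple, $JL$ is a $\mathcal D^+$-matrix at one of them and a $\mathcal D^-$-matrix at another, and there is a sequence of periodic solutions along which $\min_tr_1$ and $\min_tr_2$ tend to infinity.
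\end{theorem}

\begin{proof}
Take $n=1$, $a_i=4$, $b_i=4/9$, $\phi_1=\phi_2=\arctan$ and $p_1=p_2=p$. Write $C=C_i$. Then $\int C=2/a_i-2/b_i\ne0$. Multiplying the equation of $C$ by $\cos2t$ gives $\int C\cos2t=\int C^+\cos2t=\pi/8$. By \eqref{sign}, the even function $\Gamma=\Gamma_{12}-\Gamma_{12}(\pi)$ is strictly decreasing on $[0,\pi]$. Given $\mu\in(0,\Gamma(0))$, we can thus choose $p$ as a combination of $1$ and $\cos2t$ so that
$$L_i(\theta)=\Gamma(\psi)-\mu\cos2\theta_i,\qquad\psi=\theta_1-\theta_2 .$$
By Sard's theorem, we can also require that $\pm\mu$ are regular values of $\Gamma(\psi)/\cos\psi$.

\smallskip\noindent
\emph{Part 1.} The zeros of $L$. At a zero, $\cos2\theta_1=\cos2\theta_2$, so $\psi\in\pi\mathbb Z$ or $\theta_1+\theta_2\in\pi\mathbb Z$. There are no zeros with $\psi\equiv0\pmod{2\pi}$, since $\Gamma(0)>\mu$. Those with $\psi\equiv\pi$ are given by $\cos2\theta_1=0$. There $JL=\pm2\mu I$, and both signs occur.

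At any other zero, $\sin\psi\ne0$ and $\theta_1+\theta_2=m\pi$. With $\sigma=(-1)^m$, we have $\sigma\mu\cos\psi=\Gamma(\psi)>0$ and
$$\det JL=-4\sigma\mu\sin\psi\,\big(\Gamma'(\psi)+\sigma\mu\sin\psi\big)=-4\sigma\mu\sin\psi\cos\psi\,\Big(\frac{\Gamma}{\cos}\Big)'(\psi)\ne0 .$$

\noindent
\emph{Part 2.} The periodic solutions. Let $x_1=x_2=x$ be the solution with amplitude $R$ and phase $0$ at $t=0$. Denote by $\rho_k$ and $\vartheta_k$ its amplitude and phase at time $2\pi k$. Since $L_i>0$ on the diagonal, \eqref{exp} gives constants $\eta,K>0$ such that, when $\rho_k$ is large,
$$\eta/\rho_k\le\vartheta_{k+1}-\vartheta_k\le K/\rho_k\le1,\qquad|\log(\rho_{k+1}/\rho_k)|\le K(\vartheta_{k+1}-\vartheta_k).$$
Let $R$ be large. By induction, $|\log(\rho_k/R)|\le K(\pi+1)$ up to and including the first index $m(R)$ with $\vartheta_{m(R)}\ge\pi$. Hence $m(R)$ is finite and tends to infinity with $R$.

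If $\vartheta_{m(R)}>\pi$ for all large $R$, then $m(R)$ is locally constant by continuous dependence, hence eventually constant, a contradiction. So $\vartheta_{m(R)}=\pi$ for arbitrarily large $R$. For these values, $\dot x(0)=\dot x(2\pi m(R))=0$. Since $p$ is even, $x$ is symmetric about both times, and so it is $4\pi m(R)$-periodic. Its amplitude is always comparable with $R$.
\end{proof}

If self-interaction terms $\phi_{ii}$ are allowed, simple zeros do not even ensure a single unbounded solution. In particular, the sign assumption cannot be removed from Theorem \ref{main}(ii). The proof reduces the system to a scalar equation, to which we apply Ortega's argument in \cite{Or99}.

\begin{proposition}\label{kam}
Let $\phi\in C^\infty(\R)$ satisfy $\phi(x)=\pm\pi/2$ for $\pm x\ge1$. For the system
$$\ddot x_i+x_i+\phi(x_1)+\phi(x_2)=2\cos t,\qquad i=1,2,$$
the function $L$ has zeros, all simple, and every solution is bounded.
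\end{proposition}

\begin{proof}
Here $L_i=1+\cos(\theta_1-\theta_2)-\cos\theta_i$. Its zeros are given by $\theta_2=-\theta_1$ and $\cos\theta_1\in\{0,1/2\}$. At these points $\det JL=\sin^2\theta_1\,(4\cos\theta_1-1)\ne0$.

The difference $y=x_1-x_2$ solves $\ddot y+y=0$. Once $y$ is fixed, $x=x_1$ solves
$$\ddot x+x+g(t,x)=2\cos t,\qquad g(t,x)=\phi(x)+\phi(x-y(t)).$$
The function $g$ is smooth and $2\pi$-periodic in $t$, and $g=\pm\pi$ for $\pm x\ge\rho$, for some $\rho>0$. For large $v$, consider the map $(\tau,v)\mapsto(\tau_1,v_1)$ which sends a zero $\tau$ of $x$, with $\dot x(\tau)=v>0$, to the next zero with positive velocity.

We claim that $\tau_1$ and $v_1/v$ are $C^\infty$ functions of $(\tau,\epsilon)$, with $\epsilon=1/v$, up to $\epsilon=0$. In the strip $|x|\le\rho$, use $x$ as the independent variable and set $w=\epsilon\dot x$. The equations $dt/dx=\epsilon/w$ and $dw/dx=\epsilon^2(2\cos t-x-g)/w$ are regular near $\epsilon=0$, $w=\pm1$. Outside the strip, $X=\epsilon x$ solves $\ddot X+X=\epsilon(2\cos t\mp\pi)$ and returns transversally to the level $\pm\epsilon\rho$. This proves the claim.

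At such a zero, the amplitude is $v$ and the phase is $\theta=-\pi/2-\tau$. The estimates in the proof of Lemma \ref{C0} apply to the scalar equation, with resonance function $\ell(\theta)=2-\cos\theta>0$. Together with Taylor's formula, they give
$$\theta_1=\theta+2\pi\epsilon\,\ell(\theta)+O(\epsilon^2),\qquad v_1=v-2\pi\ell'(\theta)+O(\epsilon),$$
where each $O(\epsilon^j)$ is $\epsilon^j$ times a smooth function of $(\theta,\epsilon)$. For small $\delta>0$, use the variables $\xi=\int_0^\theta\ell^{-2}$ and $s=1/(\delta v\ell(\theta))\in[1,2]$. The map becomes
$$\xi_1=\xi+\delta(2\pi s+u_\delta),\qquad s_1=s+\delta w_\delta ,$$
with $u_\delta,w_\delta\to0$ in every $C^l$ norm as $\delta\to0$.

By the invariance of the Poincar\'e--Cartan integral, the map preserves $\oint v^2d\tau$. Hence each Jordan curve winding around the cylinder meets its image. Moser's small twist theorem \cite{Mos} states that a map of the above form with this intersection property has an invariant curve winding around the cylinder, provided that $u_\delta,w_\delta$ are small in a fixed $C^l$ norm, with a bound independent of $\delta$. So there are invariant curves at arbitrarily large heights $v$, and the annuli between them are invariant. A solution reaching a large amplitude has a zero in one of these compact annuli, and then all its zeros with positive velocity lie there. Hence $x_1$ is bounded, and so is $x_2=x_1-y$.
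\end{proof}

\subsection{The optimal size of the coupling}

Write $h_i(x)=\sum_j\phi_{ij}(x_j)$, and define
$$h_i^*=\min_{s\in\R}\ \max_{(\alpha,\beta)\ne(0,0)}\frac{\left|\int p_i(t)\big(\alpha C_i(t+s)+\beta S_i(t+s)\big)dt\right|}{\int|\alpha C_i(t)+\beta S_i(t)|\,dt}.$$
Equivalently, $h_i^*=\min_sN^*(\Phi_i(s),\Phi_i'(s))$, where $N^*$ is dual to the norm
$$N(\alpha,\beta)=\frac1{2\pi}\int|\alpha C_i+\beta S_i|\,dt .$$
Thus $h_i^*>0$ exactly when $\Phi_i$ has no multiple zero.

\begin{theorem}\label{global}
{\rm(i)} Suppose that $\Phi_i$ has zeros and $\sup|h_i|<h_i^*$. Then there is $R>0$ such that, for every solution of \eqref{sys} with $r_i(0)\ge R$, the amplitude $r_i$ grows linearly in the past or in the future. If the assumptions hold for all $i$, every large solution is therefore unbounded.

{\rm(ii)} The constant $h_i^*$ is optimal. Given $a_1,b_1,p_1$ and $\bar h>h_1^*$, there is a system \eqref{two} with $\sup|\phi_1|\le\bar h$ which has, for every large $R$, a $2\pi$-periodic solution with $r_1(0)=R$.
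\end{theorem}

For $a_i=b_i=n^2$ one finds $h_i^*=|\hat p_i|/4$, the constant known in the linear case from \cite{AO96} and \cite[Theorem 2.1]{BDP22}. The proof of (i) uses only the bound on $h_i$, and not its form or its limits.

\begin{proof}
(i) Drop the index $i$, and fix $\bar h$ with $\sup|h|<\bar h<h^*$. For each $\theta$, the function
$$W_\theta(\alpha,\beta)=\alpha\Phi(\theta)+\beta\Phi'(\theta)-\bar hN(\alpha,\beta)$$
is concave, positively homogeneous, and positive somewhere. We claim that there is a smooth $2\pi/n$-periodic function $g$ such that
\begin{equation}\label{g}
W_\theta(g'(\theta),-g(\theta))>0\qquad\text{for all }\theta .
\end{equation}

Granting this, let $V=rg(\theta)$. By \eqref{polar},
$$\dot V=(p-h)\big(g(\theta)S(t+\theta)-g'(\theta)C(t+\theta)\big).$$
Over a period, $\theta$ changes by $O(1/r)$. Hence the increment of $V$ is at least $2\pi W_\theta(g'(\theta),-g(\theta))-O(1/r)$. Lemma \ref{escape}, with $\rho_k=r(2\pi k)$, gives the conclusion.

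It remains to construct $g$. Let $\ell=\bar hN(1,0)>0$. Since $C$ is even, $N(\alpha,\beta)=N(\alpha,-\beta)$, and convexity gives $\bar hN(\alpha,\beta)\ge\ell|\alpha|$. Consequently,
\begin{equation}\label{cone}
|\Phi(\theta)|\le\ell\ \text{ and }\ W_\theta(\alpha,\beta)>0\quad\Longrightarrow\quad\beta\,\Phi'(\theta)>0 .
\end{equation}
In particular, $\Phi'\neq0$ on the nonempty set $\{|\Phi|\le\ell\}$. This set thus consists of finitely many intervals per period, on each of which $\Phi$ passes monotonically from $\pm\ell$ to $\mp\ell$. Choose, periodically, one point in each gap between these intervals.

Let $e<e'$ be consecutive chosen points and $I$ the interval between them. Put $\sigma=\sgn\Phi(e)$, so that $\sgn\Phi(e')=-\sigma$ and $\sgn\Phi'=-\sigma$ on $I$. For $\theta\in(e,e')$, consider the open convex set
$$U_\theta=\{u\in\R:\ W_\theta(\sigma u,-\sigma)>0\}.$$
It is nonempty for $\theta\in I$, by \eqref{cone}. It is also nonempty for $\theta\notin I$, because there $W_\theta(\sgn\Phi(\theta),0)=|\Phi(\theta)|-\ell>0$. For the same reason, $U_\theta$ contains $1/(\theta-e)$ for $\theta$ near $e$, and $1/(\theta-e')$ for $\theta$ near $e'$. A partition of unity gives a continuous function $u(\theta)\in U_\theta$ on $(e,e')$ which agrees with these two expressions near the endpoints.

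Set $g=\sigma e^{v}$ on $(e,e')$, where $v$ is a primitive of $u$. Then $(g',-g)=e^v(\sigma u,-\sigma)$, so \eqref{g} holds on $(e,e')$. Near each endpoint, $g$ is affine, vanishes at the endpoint, and has a slope with the sign of $\Phi$. So \eqref{g} holds at the endpoints too, with one-sided derivatives. Gluing the pieces yields a continuous, piecewise $C^1$, periodic function which satisfies \eqref{g} with a positive lower bound. Since $W_\theta$ is concave and depends continuously on $\theta$, Jensen's inequality shows that a sufficiently fine mollification still satisfies \eqref{g}.

\smallskip
(ii) Choose $s$ with $N^*(\Phi_1(s),\Phi_1'(s))<\bar h$. Consider the vectors
$$\frac1{2\pi}\Big(\int y(t)C_1(t+s)\,dt,\ \int y(t)S_1(t+s)\,dt\Big),$$
with $y$ smooth and $2\pi$-periodic and $\max|y|<\bar h$. They form a convex set with support function $\bar hN$, which therefore contains $\{N^*<\bar h\}$. Hence we can choose such a $y$ with $p_1-y$ orthogonal to both $C_1(\cdot+s)$ and $S_1(\cdot+s)$.

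Take $a_2=b_2=n^2$, $\phi_2=0$, $p_2=\ddot y+n^2y$ and $\phi_1(x)=\max\{-\bar h,\min\{x,\bar h\}\}$. The second equation has the periodic solutions
$$x_2=y+\xi_1\cos n(t+s)+\xi_2\sin n(t+s),$$
and $\phi_1(x_2)=x_2$ for $\xi$ in a small disk. Solve the first equation with $r_1(0)=R$ and $\theta_1(0)=s$. By \eqref{polar},
$$\big(R(\theta_1(2\pi)-s),\ r_1(2\pi)-R\big)=(\xi_1,n\xi_2)\int C_1(t)\cos nt\,dt+O(1/R).$$
By \eqref{first} and Brouwer's theorem, for every large $R$ the left-hand side vanishes at some $\xi$ in the disk.
\end{proof}

\subsection{Two linear oscillators}

For linear oscillators, strong couplings can be treated as well. Some cases of (ii) below, in which the forcing dominates, overlap with \cite[Theorems 2.1 and 3.1]{BDP22}.

\begin{theorem}\label{linear}
In \eqref{two}, let $a_i=b_i=n^2$ and $|\hat p_i|\ne4|\kappa_i|$ for $i=1,2$.
\begin{itemize}
\item[\rm(i)] If $\kappa_1\kappa_2>0$ and $|\hat p_i|<4|\kappa_i|$ for $i=1,2$, then $r_1(t)+r_2(t)=o(|t|)$ as $|t|\to\infty$, for every solution.
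\item[\rm(ii)] In all other cases, $r_1+r_2$ grows linearly in the past or in the future, for every solution with a sufficiently large initial datum.
\end{itemize}
\end{theorem}

\begin{proof}
Let $z_j=e^{-\ii nt}(nx_j-\ii\dot x_j)=r_je^{\ii n\theta_j}$, so that $\dot z_j=-\ii e^{-\ii nt}f_j$. Identify $\mathbb C$ with the Euclidean plane, and set
$$H_j(\zeta)=4\kappa_j|\zeta|-\langle\hat p_j,\zeta\rangle,\qquad\nu=\min_j\big|4|\kappa_j|-|\hat p_j|\big|>0 .$$
Note that $|\nabla H_j|\ge\nu$. Let $\Delta$ denote the increment under $P$. The $\Delta z_j$ are bounded and, by \eqref{L1},
\begin{equation}\label{dz}
\begin{aligned}
\Delta z_1&=\ii\nabla H_1(z_2)+o(1)&&\text{as }|z_2|\to\infty,\\
\Delta z_2&=\ii\nabla H_2(z_1)+o(1)&&\text{as }|z_1|\to\infty,
\end{aligned}
\end{equation}
uniformly in the other variable.

We first show that large orbits spend little time near the planes $z_j=0$. Fix $R$ and $m$, and let $|z|$ be large enough, say with $|z_1|\ge|z_2|$. During $m$ steps the first component stays larger than $R$, and each increment of the second is within $\nu/2$ of the fixed vector $\ii\nabla H_2(z_1)$. So $z_2$ advances by at least $\nu/2$ per step in a fixed direction. Hence at most $4R/\nu+1$ of the $m$ points satisfy $\min_j|z_j|\le R$.

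Now let $V$ be Lipschitz, with $\liminf\Delta V\ge\eta$ as $\min_j|z_j|\to\infty$, and let $\varepsilon>0$. Choosing first $R$ and then $m$ large, we obtain
\begin{equation}\label{block}
V(P^mz)-V(z)\ge(\eta-\varepsilon)m\qquad\text{for all large }|z| .
\end{equation}

(i) Let $H=H_1(z_2)+H_2(z_1)$. Then $|H|\ge\nu|z|$, and $H$ has constant sign. By \eqref{dz} and the skew-symmetry of multiplication by $\ii$, $\Delta H\to0$ as $\min_j|z_j|\to\infty$. Applying \eqref{block} to $V=-|H|$ with $\eta=0$, we get $\limsup_k|H(P^kz)|/k\le\varepsilon$ for every $\varepsilon>0$. Time reversal gives the statement in the past.

(ii) Suppose first that $|\hat p_j|>4|\kappa_j|$ for some $j$, say $j=1$. By \eqref{dz}, the function $V=\langle z_1,-\ii\hat p_1\rangle$ satisfies \eqref{block} with $\eta=|\hat p_1|(|\hat p_1|-4|\kappa_1|)>0$. Then Lemma \ref{escape} applies to the orbits of $P^m$.

Otherwise, $|\hat p_j|<4|\kappa_j|$ for both $j$ and, say, $\kappa_1>0>\kappa_2$. For $W=\langle z_1,\ii z_2\rangle$, \eqref{dz} and Euler's identity give
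$$\Delta W=H_1(z_2)-H_2(z_1)+o(|z|)\ge\nu|z|/2\qquad\text{for large }|z| .$$
Since $|W|\le|z|^2$, the function $V=\sgn(W)\sqrt{|W|}$ satisfies $|V|\le|z|$ and, for large $|z|$, $\Delta V\ge\Delta W/(2|z|+K)\ge\nu/8$. Lemma \ref{escape} applies again.
\end{proof}

\begin{remark}
The map $P$ preserves Lebesgue measure. By Poincar\'e recurrence, almost every solution which is bounded in one time direction is bounded in the other. Hence, in Theorem \ref{linear}(ii), and in Theorem \ref{global}(i) when its assumptions hold for all $i$, almost every large solution is unbounded both in the past and in the future.
\end{remark}

\end{document}
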